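\documentclass[reqno,12pt,centertags]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\wti}{\widetilde}
\newcommand{\hz}{\langle z\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Int}{\operatorname{int}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
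\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Spectral types for slowly decaying potentials]{Spectral types of Schr\"odinger operators with potentials of order $x^{-1/2+o(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider half-line Schr\"odinger operators with potentials $V(x)=O(x^{-\gamma})$. For $\gamma>1/2$, the absolutely continuous spectrum is known to fill $[0,\infty)$. We prove that for $\gamma<1/2$ nothing survives beyond the essential spectrum: on any bounded interval of positive energies, every measure class of full support is the spectral type of an operator whose smooth potential is pointwise of order $x^{-1/2+o(1)}$. The spectral measure itself can be prescribed there up to an arbitrarily small error in total variation. The proof multiplies the measure by random weights which differ appreciably from $1$ only in narrow holes. Their conjugate functions disperse the potential, and we control this effect by an induction on scales.
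\end{abstract}

\maketitle
{\scriptsize\tableofcontents}

\section{Introduction}

Half-line Schr\"odinger operators $H_V=-\frac{d^2}{dx^2}+V$ with real potentials obeying
\begin{equation}\label{power}
|V(x)|\le C(1+x)^{-\gamma}
\end{equation}
for some $\gamma>0$ have essential spectrum $[0,\infty)$. The basic question about this class is what else the exponent $\gamma$ determines. We impose the Dirichlet condition at $0$ and denote the canonical spectral measure by $\rho_V$. By the \emph{spectral type} we mean the class of measures with the same null sets as $\rho_V$. The spectrum is simple, so the spectral type is a complete unitary invariant. The goal of this paper is to show that \eqref{power} stops restricting it as soon as $\gamma<1/2$.

For $\gamma>1/2$, Christ, Kiselev \cite{CK} and Remling \cite{Re98} proved that $(0,\infty)$ is an essential support of the a.c.\ spectrum, and Deift, Killip \cite{DK} extended this to $V\in L^2$. Embedded singular spectrum was constructed by Naboko \cite{Na}, Simon \cite{Si97}, Denisov \cite{De03} and Kiselev \cite{Ki}; its dimension was bounded in terms of $\gamma$ by Remling \cite{Re00}; and Killip, Simon \cite{KS} characterized the spectral measures of $L^2$ potentials. See \cite{DeKi} for a survey.

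The range $\gamma\le 1/2$ has been explored mainly through models. Random potentials were studied by Simon \cite{Si82}; Delyon, Simon, Souillard \cite{DSS}; Kotani, Ushiroya \cite{KU}; and Kiselev, Last, Simon \cite{KLS}. Sparse potentials lose their a.c.\ spectrum when the amplitudes leave $\ell^2$, by Pearson \cite{Pe} and \cite{KLS}. Luki\'c, Sukhtaiev, Wang \cite{LSW}, whose work is our starting point, established that transition for locally $H^{-1}$ potentials. Each of these models produces singular spectrum of a particular kind, whose fine structure one does not get to choose.

The closest earlier results come from orthogonal polynomials. Totik \cite{To} showed that every measure class of full support on the unit circle contains a measure whose Verblunsky coefficients tend to zero. Simon \cite[Section 2.10]{OPUC} improved this to membership in $\ell^p$ for all $p>2$, and noted in \cite[Section 2.4]{Si04} that there is a Schr\"odinger variant. These arguments rest on Szeg\H o's theorem, which controls sums of squares and gives no pointwise rate of decay. We obtain a pointwise bound with the optimal power.

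\begin{hypothesis}\label{hyp1}
Let $0<E_0<\infty$, and let $\rho$ be a finite positive Borel measure with support $[0,E_0]$ and $\rho(\{0\})=0$.
\end{hypothesis}

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp1} and fix $\varepsilon_0>0$. There is a real $V\in C^\infty([0,\infty))$ such that
\begin{equation}\label{rate}
|V^{(m)}(x)|\le C_m\,x^{-1/2}\exp\big(C\sqrt{\log x}\,\log\log x\big),\qquad x\ge3,\ m\ge0,
\end{equation}
and $\rho_V$ is mutually absolutely continuous with $d\rho+\chi_{(E_0,\infty)}\,dE$. Moreover, the total variation of $\chi_{[0,E_0]}\rho_V-\rho$ is less than $\varepsilon_0$.
\end{theorem}

Full support is necessary by Weyl's theorem. Since \eqref{rate} implies \eqref{power} for every $\gamma<1/2$, Theorem \ref{main} and \cite{CK,Re98} together give a spectral transition for the whole class \eqref{power}:

\begin{corollary}\label{cor1}
Let $0<E_0<\infty$.

(a) If $\gamma>1/2$, then Lebesgue measure on $[0,E_0]$ is absolutely continuous with respect to $\rho_V$ for every $V$ obeying \eqref{power}.

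(b) If $\gamma<1/2$, then every injective self-adjoint operator with simple spectrum $[0,E_0]$ is unitarily equivalent to the part of $H_V$ in $[0,E_0]$ for some $V$ obeying \eqref{power}.
\end{corollary}

Particular choices of $\rho$ give the following.

\begin{corollary}\label{cor2}
Each of the following occurs on $[0,E_0]$ for a potential obeying \eqref{rate}:

(a) pure point spectrum whose set of eigenvalues is exactly a given countable dense subset of $(0,E_0]$, for instance the rationals;

(b) purely singular continuous spectrum of any given exact Hausdorff dimension in $[0,1]$;

(c) a given Borel set as essential support of the a.c.\ part, together with a given countable set of positive eigenvalues and a given singular continuous measure class, provided that the three parts jointly have full support.
\end{corollary}

\begin{remark}
(i) The effect is nonlinear. To first order, $V$ is a Fourier transform of $\rho_V-\rho_0$ in the variable $k=\sqrt E$. If the Fourier transform of a finite measure does not vanish at infinity, the same holds for every equivalent finite measure. In the linearized problem, therefore, a change of weight may produce no decay at all.

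(ii) We do not decide the endpoint $\gamma=1/2$. The proof also uses $E_0<\infty$, and we do not claim the result for $E_0=\infty$.
\end{remark}

We describe the proof. The potential has the Miura form $V=q^2-q'$, an instance of the decomposition $V=\sigma'+\tau$ used in \cite{LSW}, so we work with the Dirac system with coefficient $q$ and its spectral measure $\mu$. Heuristically, replacing $\mu$ by $|D|^2\mu$ with $D$ outer multiplies the Fourier transform of the distant part of $q$ by $D/\overline D$, and a random phase of this kind flattens $q$. Such phases are needed at infinitely many scales, and a typical infinite product of weights destroys the measure class. We therefore use weights which are close to $1$ outside very deep and very narrow holes. Almost every point lies in only finitely many holes, whereas the phases $\arg D$ are large and random also between the holes.

To estimate $q$ at a given point $x$, we apply the weights one at a time, from fine to coarse. The first step is nonperturbative. A weight at a scale slightly coarser than $1/x$ moves different frequencies by independent random distances, and this makes the system almost reflectionless at $x$. Each later step is a Riemann--Hilbert problem with a small jump, and it gains almost the square root of the ratio of two consecutive scales.

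Several ingredients have earlier sources. The preliminary redistribution of mass in Section \ref{s31} is in the spirit of \cite{To}. Analytic transfer matrices acting on pairs of Weyl functions were studied by Remling \cite{Re15}. Comparing the left and right Weyl functions on average is an idea of Breimesser, Pearson \cite{BP}. Small-jump Riemann--Hilbert estimates are standard in the method of Deift, Zhou \cite{DZ}. Section \ref{s2} contains the deterministic tools, and Theorem \ref{main} is proved in Section \ref{s3}.

\section{Spectral analysis of Dirac systems with analytic weights}\label{s2}

Put
\[
S_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad S_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \hz=\min\{1,|\Im z|\}.
\]
We write $g^*(z)=\overline{g(\bar z)}$, entrywise for vectors and matrices. We set $u^\sharp=S_1u^*$ for vectors and $Y^\sharp=S_1Y^*S_1$ for matrices.

\begin{hypothesis}\label{hyp2}
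The positive measure $\mu$ on $\bbR$ is even, and $d\mu-dk$ has finite total variation. There are a closed rectangle $\cK=[-a,a]\times[-a',a']\subset\{|z|<R\}$ and a function $w$, analytic on $\hat\bbC\setminus\cK$, such that $w(\infty)=1$, $|w-1|\le1/2$, and $d\mu=w\,dk$ on $\bbR\setminus\cK$.
\end{hypothesis}

In this section, the positive constants $c,C$ depend only on $R$ and on an upper bound for the total variation of $d\mu-dk$.

\subsection{Weyl--Titchmarsh theory}
Consider the system
\begin{equation}\label{dirac}
\partial_xu=(-izS_3+q(x)S_1)u,\qquad x\ge0,
\end{equation}
with real $q$. Its transfer matrices $T(z;x,y)$ have determinant $1$ and obey
\begin{equation}\label{gron}
\|T(z;x,y)\|\le\exp\Big(|x-y||\Im z|+\Big|\int_y^x|q|\Big|\Big).
\end{equation}
Let $\Phi,\Theta$ be the solutions with $\Phi(0)=(1,1)^\top$ and $\Theta(0)=(-1,1)^\top$. Then $\Phi^\sharp=\Phi$ and $\Theta^\sharp=-\Theta$.

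We use the following facts from Krein's theory; see \cite{De06}. Under Hypothesis \ref{hyp2} there is a continuous real $q$ with these three properties.

(K1) For $z\in\bbC_+$, the solution $\Psi=\frac12(\Theta+F\Phi)$ is square integrable, where
\[
F(z)=1+\frac1{\pi i}\int\frac{d\mu(k)-dk}{k-z}.
\]

(K2) For compactly supported $g\in L^2(\bbR_+;\bbC^2)$,
\[
\int\Big|\int\Phi(x,k)^\top g(x)\,dx\Big|^2d\mu(k)=2\pi\|g\|^2.
\]

(K3) For $z\in\bbC_+$ and $x>0$,
\[
\cN_x(z):=|e^{izx}|^2\big(|\Phi_1(x,z)|^2-|\Phi_2(x,z)|^2\big)=4\pi\Im z\,\sup_G\frac{|G(z)|^2}{\int|G|^2d\mu},
\]
where $G(z)=\int_0^{2x}g(t)e^{izt}dt$ and $g$ ranges over nonzero elements of $L^2((0,2x))$.

In the notation of \cite{De06}, the spectral measure is $\mu/2\pi$, its accelerant is real and continuous, $q(x)=-2A(2x)$, and $\Phi=e^{-izx}(P_*(2x,z),P(2x,z))^\top$.

Note that $\det(\Phi,\Psi)=1$. Every solution of \eqref{dirac} obeys $\partial_x(|u_1|^2-|u_2|^2)=2\Im z\,|u|^2$, so for $z\in\bbC_+$,
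\begin{equation}\label{lagr}
|\Phi_1|^2-|\Phi_2|^2=2\Im z\int_0^x|\Phi|^2,\qquad |\Psi_2|^2-|\Psi_1|^2=2\Im z\int_x^\infty|\Psi|^2.
\end{equation}
Thus, for $x>0$, the left and right Schur functions
\[
b(x,z)=\Phi_2/\Phi_1,\qquad f(x,z)=\Psi_1/\Psi_2
\]
map $\bbC_+$ analytically into the unit disk. Put $\cN^+_x=|e^{-izx}|^2(|\Psi_2|^2-|\Psi_1|^2)$. Then $\cN_0^+=\Re F\le C/\hz$, and
\begin{equation}\label{mono}
\partial_x\log\cN_x\ge4\Im z\,|b|^2,\qquad -\partial_x\log\cN_x^+\ge4\Im z\,|f|^2 .
\end{equation}
We will also use the unimodular matrix
\begin{equation}\label{W}
W=(\Phi/\Phi_1,\ \Phi_1\Psi)=\begin{pmatrix}1&f/(1-fb)\\ b&1/(1-fb)\end{pmatrix}.
\end{equation}

\subsection{Analytic continuation of the Weyl solution}
Let $g$ be analytic in the closed disk of radius $r\le1$ about $z_0$. Then
\begin{equation}\label{P}
|g(z)|\le B\hz^{-m}\text{ in the disk}\quad\Longrightarrow\quad|g(z_0)|\le B(C/r)^m,
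\end{equation}
because $\log|g|$ is subharmonic and the mean of $\log(1/\hz)$ over the boundary circle is at most $\log(C/r)$.

\begin{lemma}\label{lemY}
Assume Hypothesis \ref{hyp2}.

(i) $\Psi(x,\cdot)$ continues analytically to $\bbC\setminus\cK$, where $\Psi+\Psi^\sharp=w\Phi$. The matrices
\[
Y=(e^{izx}\Psi^\sharp,\ e^{-izx}\Psi),\qquad L=YS_3Y^{-1}
\]
are analytic on $\hat\bbC\setminus\cK$, and $\det Y=w$, $Y(x,\infty)=I$, $Y^\sharp=Y$, $L^\sharp=-L$. On $\bbC_+\setminus\cK$,
\begin{equation}\label{LW}
\|L-WS_3W^{-1}\|\le4|\Psi|^2 .
\end{equation}

(ii) Write $L=S_3+\sum_{m\ge1}\Lambda_m(x)z^{-m}$. Then $q\in C^\infty$, and $q^{(m)}$ is a universal polynomial without constant term in the entries of $\Lambda_1,\dots,\Lambda_{m+1}$.

(iii) One has $\sup_x\int_x^{x+1}q^2\le C$. For $z\in\bbC_+$,
\begin{equation}\label{apri}
1-|f|\ge c\hz,\qquad |e^{-izx}\Psi|\le C/\hz,\qquad\text{and, if }x\ge1,\qquad 1-|b|\ge c\hz.
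\end{equation}
\end{lemma}

\begin{proof}
In \eqref{lagr}, keep only the unit interval adjacent to $x$ and use \eqref{gron}. This gives the lower bounds in \eqref{apri}, and the upper bound then follows from $\cN_x^+\le\cN_0^+$. For now the constants depend on the $L^1$ norm of $q$ near $x$. They become uniform once the first claim of (iii) is proved.

(i) The function $F-w$ has continuous, purely imaginary boundary values on $\bbR\setminus\cK$. By reflection, $F$ extends to $\bbC\setminus\cK$ with $F+F^*=2w$. Hence $\Psi+\Psi^\sharp=w\Phi$ and $\det Y=w$, and the symmetries are immediate. In $\bbC_+\setminus\cK$,
\begin{equation}\label{Ybd}
\|Y\|\le C\big(|e^{izx}\Phi|+|e^{-izx}\Psi|\big).
\end{equation}
By symmetry, $\|Y\|\le C_x/\hz$ on $\bbC\setminus\cK$, so \eqref{P} shows that the singularity at $\infty$ is removable. Expand the equation $\partial_xY=-iz[S_3,Y]+qS_1Y$ at $\infty$. The terms of order $z$ show that $Y(x,\infty)$ is diagonal, and the diagonal terms of order $1$ show that it is constant in $x$. It equals $I$ because $F(\infty)=1$.

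The matrix $L-WS_3W^{-1}$ annihilates $\Psi$ and maps $\Phi$ to $-2\Psi/w$. It therefore maps any $u$ to $-2\det(u,\Psi)\Psi/w$, which proves \eqref{LW}.

(ii) The identities
\begin{equation}\label{lax}
\partial_xL=[-izS_3+qS_1,L],\qquad L^2=I
\end{equation}
give $\Lambda_1=iqS_1$, $(\Lambda_2)_{11}=q^2/2$, and $\Lambda_m'=-i[S_3,\Lambda_{m+1}]+q[S_1,\Lambda_m]$. The claim follows by induction.

(iii) The upper left entry of $WS_3W^{-1}$ is $(1+fb)/(1-fb)$, which has positive real part. Thus $\Re L_{11}\ge-4|\Psi|^2$ on $\bbC_+\setminus\cK$. Since $L_{11}^*=L_{11}$,
\[
1-\frac{q(x)^2}{4R^2}=\frac1\pi\int_0^{2\pi}L_{11}(x,Re^{it})\sin^2t\,dt\ge-\frac8\pi\int_0^\pi|\Psi(x,Re^{it})|^2\sin^2t\,dt .
\]
By \eqref{lagr}, $\int_0^\infty|\Psi(x,Re^{it})|^2dx\le C/\sin^2t$. Hence $q^2$ is at most $4R^2$ plus a nonnegative function whose integral over $\bbR_+$ is at most $C$.
\end{proof}

\subsection{Transfer matrix estimates}
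The next lemma turns a weak lower bound on $\mu$, which tolerates arbitrarily deep holes, into a polynomial bound on transfer matrices. For an integer $N$, call the intervals $[lN^{-4},(l+1)N^{-4}]$, $l\in\bbZ$, \emph{$N$-cells}.

\begin{lemma}\label{lemT}
Assume Hypothesis \ref{hyp2}, and let $N\ge C$ be an integer. Suppose that every interval $I=[l/N,(l+1)/N]$, $l\in\bbZ$, contains at least $N^3/2$ $N$-cells of $\mu$-measure at least $N^{-5}/2$. Then, for all $z\in\bbC$,
\[
\|T(z;x,y)\|\le CN^{12}e^{|x-y||\Im z|},\qquad x,y\in[0,N^2],\quad|x-y|\le N/4 .
\]
\end{lemma}

\begin{proof}
Let $k,k_0\in\bbR$ and $|k-k_0|\le1$. By Lemma \ref{lemY}(iii), for $0\le t\le1$,
\[
e^{ik_0tS_3}\Phi(y+t,k)=\Phi(y,k)+O\big(\sqrt t\,|\Phi(y,k)|\big).
\]
Average this over $t\in[0,c]$, with $c$ small, and apply (K2). We obtain
\[
\int_{k_0-1}^{k_0+1}|\Phi(y,k)|^2d\mu(k)\le C.
\]

The entire function $P(z)=2\int_0^{N^2+1}\Phi_1\Phi_2\,dy$ equals $\int_0^{N^2+1}|\Phi|^2dy$ on $\bbR$. Thus $\int_IP\,d\mu\le CN^2$, and each of the given cells contains a point where $P\le CN^7\le N^8/2$. By \eqref{gron}, $|P|\le e^{CN^2}$ for $|\Im z|\le3$. Jensen's formula, centered at one such point, shows that $P-N^8$ has at most $CN^2$ zeros in $I$. Hence one of the given cells, say $Q$, contains no zero, and $P<N^8$ on $Q$. By \eqref{gron}, $|\Phi(y,k)|\le CN^4$ for $k\in Q$ and $y\le N^2$.

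Let $z_I$ be the point at height $N^{-6}$ above the midpoint of $Q$. In the upper half-disk with diameter $Q$ we have $\log|\Phi|\le CN^2$, and the semicircle has harmonic measure at most $CN^{-2}$ at $z_I$. Therefore $|\Phi(y,z_I)|\le CN^4$. Also $|\Psi(y,z_I)|\le CN^6$ by \eqref{apri}. Since $\det(\Phi,\Psi)=1$, we get $\|T(z_I;x,y)\|\le CN^{12}$.

The function $T(\cdot\,;x,y)$ has exponential type at most $N/4$. Let $B<\infty$ be the supremum of its norm on the line $\Im z=N^{-6}$. Every point of this line is within $1/N$ of some $z_I$, so Bernstein's inequality gives $B\le CN^{12}+B/4$. The Phragm\'en--Lindel\"of principle completes the proof.
\end{proof}

\subsection{Multiplication by an analytic weight}
A tilde marks the objects associated with a second measure $\wti\mu$.

\begin{lemma}\label{lemC}
Let $h=e^g$, where $g$ is an even rational function which is real and finite on $\bbR$ and vanishes at $\infty$. Assume that $\mu$ and $\wti\mu=h\mu$ obey Hypothesis \ref{hyp2}, and fix $x,y\ge0$. There is a matrix function $\cC$, analytic on $\bbC$ away from the poles of $g$, such that $\det\cC=1$, $\cC^\sharp=\cC$, and, in $\bbC_+$,
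\begin{equation}\label{conn}
\cC\,\Phi(y,\cdot)=h^{1/2}\,\wti\Phi(x,\cdot),\qquad \cC\,\Psi(y,\cdot)=h^{-1/2}\,\wti\Psi(x,\cdot).
\end{equation}
\end{lemma}

\begin{proof}
In $\bbC_+$, the function $u=\wti F-hF$ equals
\[
1-h(z)+\frac1{\pi i}\int\frac{h(k)-h(z)}{k-z}\,(d\mu(k)-dk)+\frac1{\pi i}\int\frac{h(k)-1}{k-z}\,dk .
\]
It has continuous, purely imaginary boundary values on $\bbR$. So it extends analytically to the complement of the poles, with $u^*=-u$. Take
\[
\cC=\big(h^{1/2}\wti\Phi(x),\ h^{-1/2}(\wti\Theta(x)+u\wti\Phi(x))\big)\,\big(\Phi(y),\Theta(y)\big)^{-1}.\qedhere
\]
\end{proof}

We will extract information from $\cC$ in two ways. The first needs only a crude upper bound. It says that $\cC$ sends a pair of small Schur functions to a pair which is reflectionless on average.

\begin{lemma}\label{lemR}
Let $0<\kappa\le1\le\omega$, $k_0\in\bbR$, and $0<\epsilon\le\kappa^2r/\omega^2$. Let $\cC$ be analytic in $|z-k_0|\le8r$, with $\det\cC=1$, $\cC^\sharp=\cC$, and $\|\cC\|\le e^\omega$. Let $f,b,\wti f,\wti b$ be continuous functions of modulus at most $1$ on the segment $[k_0-r,k_0+r]+i\epsilon$. Assume that $\cC\binom1b$ is parallel to $\binom1{\wti b}$ and that $\cC\binom f1$ is parallel to $\binom{\wti f}1$. Then, integrating over this segment,
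\[
\frac1{2r}\int\big|\wti f-\overline{\wti b}\,\big|\le C\kappa+\frac C{2r}\int\big(|f|+|b|\big).
\]
\end{lemma}

\begin{proof}
We may assume that $\kappa$ is small. Write $\cC=\left(\begin{smallmatrix}\alpha&\beta^*\\ \beta&\alpha^*\end{smallmatrix}\right)$, so that $|\alpha|^2-|\beta|^2=1$ on $\bbR$. Let $g$ be either $\alpha$ or $\alpha+\beta/2$. Then $|g(k_0)|\ge1/2$ and $|g|\le2e^\omega$. By Jensen's formula, $g$ has at most $C\omega$ zeros $z_l$ in $|z-k_0|\le4r$. By Landau's lemma \cite[Section 3.9]{Ti},
\[
\frac{g'(z)}{g(z)}=\sum_l\frac1{z-z_l}+O(\omega/r),\qquad|z-k_0|\le2r.
\]
For both choices of $g$, discard the real points within $2\kappa r/\omega$ of some $\Re z_l$. They form a set of measure at most $C\kappa r$. For every remaining $k\in[k_0-r,k_0+r]$, we have $|g'/g|\le C\omega^2/(\kappa r)$ on the segment from $k-i\epsilon$ to $k+i\epsilon$. Hence $g(k\pm i\epsilon)=g(k)(1+O(\kappa))$, and so $\cC(k+i\epsilon)=\cC(k)+O(\kappa|\alpha(k)|)$.

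If $|f|+|b|$ is small at $k+i\epsilon$, it follows that
\[
\wti b=\beta(k)/\alpha(k)+O(\kappa+|b|),\qquad \wti f=\overline{\beta(k)/\alpha(k)}+O(\kappa+|f|).
\]
Thus $|\wti f-\overline{\wti b}|\le C(\kappa+|f|+|b|)$. This bound is trivial when $|f|+|b|$ is not small. On the discarded set use the bound $2$.
\end{proof}

The second way is perturbative.

\begin{lemma}\label{lemZ}
Let $\Sigma\subset\{|z|\le R\}$ be the union of the positively oriented boundaries of three disjoint closed rectangles with sides parallel to the axes. Let the matrix function $Z$ be analytic on $\hat\bbC\setminus\Sigma$ and continuous up to $\Sigma$ from either side. Assume that $Z(\infty)=I$ and $Z_{\rm out}=Z_{\rm in}J$ on $\Sigma$, with $\|J-I\|\le\delta$. If $p\ge2$, $p\delta\le c$, and $\dist(z,\Sigma)\ge2^{-p}$, then $\|Z(z)-I\|\le Cp\delta$ and
\[
Z(z)=I-\frac1{2\pi i}\int_\Sigma\frac{J(\zeta)-I}{\zeta-z}\,d\zeta+O(p^2\delta^2).
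\]
\end{lemma}

\begin{proof}
By Cauchy's formula,
\[
Z(z)=I-\frac1{2\pi i}\int_\Sigma\frac{Z_{\rm in}(\zeta)(J(\zeta)-I)}{\zeta-z}\,d\zeta.
\]
By M.~Riesz's theorem, the Cauchy integral of a function $g$ on a line has $H^p$ norm at most $Cp\|g\|_p$ in each adjacent half-plane. The $H^p$ norm controls the $L^p$ norm on parallel lines and, by the Fej\'er--Riesz inequality, on perpendicular half-lines. Summing over the sides of $\Sigma$,
\[
\|Z_{\rm in}-I\|_{L^p(\Sigma)}\le Cp\delta\big(1+\|Z_{\rm in}-I\|_{L^p(\Sigma)}\big).
\]
Hence $\|Z_{\rm in}-I\|_{L^p(\Sigma)}\le Cp\delta$. The function $(\zeta-z)^{-1}$ has norm at most $Cp$ in $L^{p/(p-1)}(\Sigma)$, and H\"older's inequality gives both claims.
\end{proof}

\section{Random weights. Realization of spectral types}\label{s3}

This section contains the proof of Theorem \ref{main}. The only probabilistic estimate needed is McDiarmid's inequality \cite{Mc}: if a complex function $\cL$ of finitely many independent variables changes by at most $c_a$ when the $a$-th variable is changed, then
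\begin{equation}\label{mcd}
\bbP\Big(|\cL-\bbE\cL|>t\Big(\sum_ac_a^2\Big)^{1/2}\Big)\le4e^{-t^2}.
\end{equation}

\subsection{Construction of the spectral measure}\label{s31}

\begin{hypothesis}\label{hyp3}
Let $K$ be a positive integer. Let $\nu_0$ be an even, locally finite positive measure with support $\bbR$ which equals $dk$ outside $[-K,K]$. For $j\ge1$ put
\begin{gather*}
N_j=2^{j^2},\quad\Gamma_j=N_j^{-1},\quad A_j=j^{120},\quad\eta_j=j^{-130}\Gamma_j,\quad s_j=j^{-380}\Gamma_j,\quad K_j=K+1/j,\\
\cK_j=[-K_j,K_j]\times[-\Gamma_j,\Gamma_j],\qquad\cR_j=[-K_j,K_j]\times[-s_j,s_j].
\end{gather*}
\end{hypothesis}

We use only indices $j\ge j_0-1$, where $j_0$ is sufficiently large. In particular, $\cK_{j+1}\subset\Int\cR_j$. In Sections \ref{s31}--\ref{s33}, constants depend only on $K$ and $\nu_0$.

Given offsets $\theta_j\in[0,1)$, define the centers, the holes, and the sets free of late holes by
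\begin{gather*}
\cZ_j=(\theta_j+\bbZ)\Gamma_j\cap(0,K_j-\Gamma_j],\qquad U_j=\{k:\dist(|k|,\cZ_j)\le j^{-2}\Gamma_j\},\\
G_j=\bbR\setminus\bigcup_{n\ge j}U_n .
\end{gather*}

\begin{lemma}\label{lemoff}
The offsets can be chosen so that $\sum_j\nu_0(U_j)<\infty$, and so that $\nu_0(Q\cap G_j)>0$ for every $j$ and every $N_j$-cell $Q$ with $|Q\cap G_j|>0$.
\end{lemma}

\begin{proof}
Choose the offsets independently and uniformly. Each point lies in $U_n$ with probability at most $Cn^{-2}$, so the first property holds almost surely.

Fix $j$, $Q$, and $l>j$, and condition on $\theta_n$ for $n\le l$. The set $Q'=Q\setminus\bigcup_{n=j}^lU_n$ is a finite union of intervals. If $|Q'|=0$, then $|Q\cap G_j|=0$. Otherwise $\nu_0(Q')>0$, and by Markov's inequality the later holes cover $\nu_0$-almost all of $Q'$ with probability at most $C/l$. Let $l\to\infty$, and use that there are countably many pairs $(j,Q)$.
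\end{proof}

Fix such offsets. Call an $N_j$-cell $Q$ \emph{good} if $|Q\cap G_j|\ge|Q|/2$. The set $\bigcup_{n\ge j}U_n$ occupies at most a fraction $C/j\le1/4$ of any interval of length $\Gamma_j$. Hence at least half of the $N_j$-cells in each interval $[l\Gamma_j,(l+1)\Gamma_j]$ are good. Put
\[
\nu=\nu_0+\sum_{j\ge j_0}\sum_{Q}N_j^{-5}\,\frac{\chi_{Q\cap G_j}\,\nu_0}{\nu_0(Q\cap G_j)},
\]
where $Q$ runs over the good $N_j$-cells contained in $[-K,K]$. The added mass is at most $C/N_{j_0}$. The measure $\nu$ is even and equivalent to $\nu_0$. Moreover, $\nu(Q\cap G_j)\ge N_j^{-5}$ for every good $N_j$-cell, including those outside $[-K,K]$.

Let $\xi_{j,a}$, for $j\ge j_0$ and $a\in\cZ_j$, be independent and uniform on $[0,1]$. Define
\[
D_j(z)=\exp\Big(-iA_j\Gamma_j\sum_{a\in\cZ_j}\sum_\pm\frac{\xi_{j,a}}{z\pm a+i\eta_j}\Big),\qquad h_j=D_jD_j^*.
\]
Then $D_j=h_j^{1/2}e^{i\phi_j}$ with $\phi_j=\sum_a\xi_{j,a}\phi_{j,a}$, where
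\begin{equation}\label{hphi}
\log h_j(z)=-\sum_{a,\pm}\frac{2A_j\Gamma_j\eta_j\,\xi_{j,a}}{(z\pm a)^2+\eta_j^2},\qquad
\phi_{j,a}(z)=-\sum_\pm\frac{A_j\Gamma_j(z\pm a)}{(z\pm a)^2+\eta_j^2}.
\end{equation}
Summation over the lattice $\cZ_j$ gives
\begin{equation}\label{hbd}
\begin{gathered}
0\le-\log h_j\le Cj^{250}\ \text{ on }\bbR,\qquad -\log h_j\le Cj^{-6}\ \text{ on }\bbR\setminus U_j,\\
|\log h_j(z)|\le Cj^{-10}(1+|z|)^{-2}\ \text{ on }\bbC\setminus\cK_j .
\end{gathered}
\end{equation}
Finally, put
\[
\mu_j=\Big(\prod_{n\ge j}h_n\Big)\nu,\qquad j\ge j_0 .
\]
The following statements hold for all values of the $\xi$'s.

(M1) By \eqref{hbd}, $\mu_j$ obeys Hypothesis \ref{hyp2} with $\cK=\cK_j$ and $R=K+2$, uniformly in $j$.

(M2) On $G_j$ we have $\prod_{n\ge j}h_n\ge1-Cj^{-5}\ge1/2$. Hence Lemma \ref{lemT} applies to $\mu_j$ with $N=N_j$.

(M3) By Lemma \ref{lemoff}, $\nu_0(\bbR\setminus G_j)\to0$. Hence $\mu_{j_0}$ is equivalent to $\nu_0$, and the total variation of $\mu_{j_0}-\nu_0$ on $[-K,K]$ tends to $0$ as $j_0\to\infty$, uniformly in the $\xi$'s.

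Let $L_n$ be the matrix of Lemma \ref{lemY} for $\mu_n$. We will estimate
\[
\delta_n(x)=\sup_{z\notin\Int\cR_n}\|L_{n+1}(x,z)-S_3\|=\max_{z\in\partial\cR_n}\|L_{n+1}(x,z)-S_3\| .
\]
This quantity depends only on the variables $\xi_{l,a}$ with $l>n$.

\subsection{The initial estimate}\label{s32}

\begin{proposition}\label{prop1}
For sufficiently large $j$ and every $x\in[N_{j+1},N_{j+2}]$, one has $\delta_{j-1}(x)\le j^{-5}$ with probability at least $1-e^{-j^3}$.
\end{proposition}

\begin{proof}
Condition on all $\xi_{n,a}$ with $n>j$. Write $\mu=\mu_{j+1}$ and $\wti\mu=\mu_j$. We drop the index $j$ from $N,\Gamma,A,\eta,\cZ,D,h,\phi,\xi$, and set
\[
\kappa=j^{-8},\quad r=j^{-72}\Gamma,\quad\epsilon=j^{-100}\Gamma,\quad\ell=2^j\Gamma,\quad X=j^{390}N,\quad\cI=[x-X,x+X].
\]
We will show that the function
\[
\Delta(k)=\big|\wti f(x,k+i\epsilon)-\overline{\wti b(x,k+i\epsilon)}\,\big|
\]
has average at most $C\kappa$ on intervals of length $\ell$, and then use analyticity.

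\smallskip
\emph{Step 1: a priori bounds.}
By (M2) for $\mu_{j+1}$, we have $\|T(z;y,y')\|\le N^Ce^{|y-y'||\Im z|}$ for $y,y'\in\cI$. Together with \eqref{apri}, this gives
\begin{equation}\label{ratio}
\cN_{x+X}/\cN_{x-X}\le N^C/\hz,\qquad\cN^+_{x-X}/\cN^+_{x+X}\le N^C/\hz,\qquad z\in\bbC_+ .
\end{equation}
By \eqref{mono}, therefore,
\begin{equation}\label{budget}
\int_\cI\big(|f|^2+|b|^2\big)(y,k+i\epsilon)\,dy\le Cj^2/\epsilon,\qquad k\in\bbR.
\end{equation}

Since $x\le N_{j+3}/4$, (M2) shows that the function $\cN_x$ of the measure $\mu_{j+3}$ is at most $N^C$. By \eqref{hbd}, $\wti\mu\ge e^{-Cj^{250}}\mu_{j+3}$, so (K3) gives $\wti\cN_x\le e^{Cj^{250}}$. Now \eqref{apri} and \eqref{Ybd} yield $\|\wti Y(x,z)\|\le e^{Cj^{250}}/\hz$. By \eqref{P},
\begin{equation}\label{crude}
\|\wti Y(x,z)\|\le e^{Cj^{250}}\qquad\text{if }\dist(z,\cK_j)\ge\Gamma .
\end{equation}

\smallskip
\emph{Step 2: comparison of the regular solutions.}
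For $\Im z\ge-\eta/2$ we have $|\log D(z)|\le Cj^{250}/(1+|z|)$. By the Paley--Wiener theorem,
\[
D(z)^{\pm1}=1+\int_0^\infty g_\pm(t)e^{izt}dt,\qquad\|e^{\eta t/2}g_\pm\|_2\le e^{Cj^{250}}.
\]
Define $D_\pm$ by cutting off the integral at $t=X$. Since $\eta X=j^{260}$, we have $|D_\pm/D^{\pm1}-1|\le1/2$ in the closed upper half-plane. Multiply the trial functions in (K3) by $D_\pm$, and use $h=|D|^2$ on $\bbR$. This gives
\[
\tfrac19\,\cN_{x-X}\le|D|^2\wti\cN_x\le9\,\cN_{x+X}.
\]
In view of \eqref{apri} and \eqref{ratio},
\begin{equation}\label{comp}
\bigg|\frac{D(z)e^{izx}\wti\Phi_1(x,z)}{e^{izy}\Phi_1(y,z)}\bigg|^{\pm1}\le\frac{N^C}{\hz},\qquad y\in\cI,\ z\in\bbC_+ .
\end{equation}

\smallskip
\emph{Step 3: the random displacement.}
Call $k_0\in[-K_j,K_j]$ \emph{regular} if $\dist(|k_0|,\cZ)\ge\kappa\Gamma$. For such $k_0$, \eqref{hphi} gives
\begin{equation}\label{delay}
\frac{cA\Gamma}{(|k_0|-a)^2}\le\phi_a'(k_0)\le\frac{CA\Gamma}{(|k_0|-a)^2}.
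\end{equation}
Put $d=\phi'(k_0)=\sum_a\xi_a\phi_a'(k_0)$. Then $0\le d\le Cj^{136}N$. Some center is within $2\Gamma$ of $|k_0|$, so the random variable $d$ has a density bounded by $C\Gamma/A$. In the disk $|z-k_0|\le9r$ we have $|\phi''|\le CA\kappa^{-3}\Gamma^{-2}=Cr^{-2}$, and hence $\Im\phi(z)=d\Im z+O(1)$.

Let $|y-x-d|\le1/r$, so that $y\in\cI$. Let $\cC$ be the matrix of Lemma \ref{lemC} for the pair $x,y$. By \eqref{W} and \eqref{conn},
\[
\cC=\wti W(x)\diag(\lambda,\lambda^{-1})W(y)^{-1},\qquad
\lambda=e^{-i\phi+iz(y-x)}\,\frac{De^{izx}\wti\Phi_1(x)}{e^{izy}\Phi_1(y)} .
\]
By the choice of $y$, the modulus of the first factor of $\lambda$ lies between $c$ and $C$ in the disk. Thus \eqref{apri}, \eqref{comp} and $\cC^\sharp=\cC$ give $\|\cC\|\le N^C\hz^{-3}$ there. By \eqref{P}, $\|\cC\|\le N^C$ for $|z-k_0|\le8r$.

Lemma \ref{lemR} now applies with $\omega=Cj^2$. Averaging its conclusion over $y$, we obtain
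\begin{equation}\label{inner}
\frac1{2r}\int_{k_0-r}^{k_0+r}\Delta(k)\,dk\le C\kappa+C\,M(k_0).
\end{equation}
Here $M(k_0)$ is the mean of $(|f|+|b|)(y,k+i\epsilon)$ over the rectangle $|k-k_0|\le r$, $|y-x-d|\le1/r$.

The quantity $M(k_0)$ depends on the $\xi_a$ only through $d$, and it is Lipschitz in $d$ with constant $2r$. By Jensen's inequality, the bound on the density of $d$, and \eqref{budget},
\begin{equation}\label{EM}
\bbE\,M(k_0)^2\le\frac{C\Gamma}A\cdot\frac{j^2}\epsilon=Cj^{-18}\le\kappa^2 .
\end{equation}

\smallskip
\emph{Step 4: averages over intervals of length $\ell$.}
Partition $\bbR$ into intervals $I$ of length $\ell$, and let $I'$ be the set of regular points of $I$. Put $\cL=\ell^{-1}\int_{I'}M$. By \eqref{EM}, $\bbE\cL\le\kappa$. Changing $\xi_a$ changes $\cL$ by at most $c_a=2r\ell^{-1}\int_{I'}\phi_a'$. By \eqref{delay},
\[
\max_ac_a\le\frac{CrA}{\ell\kappa},\qquad\sum_ac_a\le\frac{CrA}{\kappa^2\Gamma},\qquad\text{so}\qquad\sum_ac_a^2\le j^C2^{-j}.
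\]
Apply \eqref{mcd} with $t=j^2$ to the at most $CN$ intervals with $I'\ne\emptyset$. With probability at least $1-e^{-j^3}$, all of them satisfy $\cL\le2\kappa$. We work on this event from now on.

The points of $I\cap[-K_j,K_j]$ which are not regular have measure at most $C\kappa\ell$. Since $\Delta\le2$ and $r\le\kappa\ell$, integrating \eqref{inner} shows that the integral of $\Delta$ over $I\cap[-K_j,K_j]$ is at most $C\kappa\ell$.

Next let $r'=\kappa\ell$ and $|k_0|\ge K_j+9r'$. The matrix $\wti w^{-1/2}\wti Y(x,\cdot)$ maps $(1,e^{2izx})^\top$ to a multiple of $\wti\Phi(x)$, and $(0,1)^\top$ to a multiple of $\wti\Psi(x)$. By \eqref{crude}, Lemma \ref{lemR} applies to this matrix with radius $r'$ and $\omega=Cj^{250}$, the pair $(f,b)$ being $(0,e^{2izx})$. Since $e^{-2\epsilon x}\le\kappa$, the mean of $\Delta$ over $[k_0-r',k_0+r']$ is at most $C\kappa$. The zones $K_j\le|k|\le K_j+9r'$ have length $O(\kappa\ell)$. Altogether,
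\begin{equation}\label{avg}
\int_I\Delta(k)\,dk\le C\kappa\ell\qquad\text{for every }I.
\end{equation}

\smallskip
\emph{Step 5: smallness of the Schur functions.}
Let $s=s_{j-1}$, and note that $s\ge\ell$. For $\Im z=s$, Cauchy's theorem gives
\[
\wti f(x,z)-\wti f(x,z+iN)=\frac1{2\pi i}\int_{\Im\zeta=\epsilon}\Big(\frac1{\zeta-z}-\frac1{\zeta-z-iN}\Big)\Big(\wti f(x,\zeta)-\overline{\wti b(x,\zeta)}\Big)d\zeta .
\]
Indeed, $\overline{\wti b}$ extends from the line of integration to a bounded analytic function below it, so it contributes nothing. The modulus of the kernel varies by a bounded factor on each $I$, and its integral is at most $C\log(N/s)\le Cj^2$. By \eqref{avg}, the right-hand side is $O(j^{-6})$.

The Riccati equation $\partial_x\wti f=-2iz\wti f+\wti q(1-\wti f^2)$ and Lemma \ref{lemY}(iii) give
\[
|\wti f(x,z+iN)|\le2\int_x^\infty e^{-2N(y-x)}|\wti q(y)|\,dy\le CN^{-1/2}.
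\]
Hence $|\wti f(x,z)|\le Cj^{-6}$. Exchanging the roles of $\wti f$ and $\wti b$, and using $\partial_x\wti b=2iz\wti b+\wti q(1-\wti b^2)$, we get $|\wti b(x,z)|\le Cj^{-6}$ as well. By \eqref{W}, \eqref{LW}, \eqref{apri} and symmetry,
\[
\|\wti L(x,z)-S_3\|\le Cj^{-6},\qquad|\Im z|=s .
\]

It remains to treat the vertical sides of $\cR_{j-1}$. In the two half-strips $|\Im z|<s$, $|\Re z|>K_j+\Gamma$, the subharmonic function $\|\wti L-S_3\|$ is at most $e^{Cj^{250}}$ by \eqref{crude}. Seen from a point with $|\Re z|=K_{j-1}$, the short side of the half-strip has harmonic measure at most $C\exp(-cj^{-2}/s)$. So the bound $Cj^{-6}$ holds on all of $\partial\cR_{j-1}$.
\end{proof}

\subsection{The inductive estimate}\label{s33}

\begin{proposition}\label{prop2}
There is a constant $C_1$ with the following property. Let $j$ be sufficiently large, $x\in[N_{j+1},N_{j+2}]$, and $j_0\le n\le j-1$. Outside an event of probability at most $e^{-j^3}$, the inequality $\delta_n(x)\le j^{-5}$ implies
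\begin{equation}\label{rec}
\delta_{n-1}(x)\le j^{C_1}2^{-n}\delta_n(x)+C_1j^4\delta_n(x)^2+N_j^{-2}.
\end{equation}
\end{proposition}

\begin{proof}
Condition on all $\xi_{l,a}$ with $l>n$, and assume $\delta:=\delta_n(x)\le j^{-5}$. Write $\mu=\mu_{n+1}$, $\wti\mu=\mu_n$, and $s=s_{n-1}$. We drop the index $n$ from $\Gamma,A,\eta,\cZ,D,h,\phi,\xi$. All solutions are evaluated at $x$.

\smallskip
\emph{Step 1: the Riemann--Hilbert problem.}
The columns of $Y$ are eigenvectors of $L=S_3+O(\delta)$ outside $\Int\cR_n$. Hence $\Psi_1^\sharp$ and $\Psi_2$ do not vanish there, and
\[
\widehat Y:=(\Psi^\sharp/\Psi^\sharp_1,\ \Psi/\Psi_2)=I+O(\delta).
\]
Let $\cC$ be the matrix of Lemma \ref{lemC} with $y=x$. By \eqref{conn}, analytic continuation and symmetry,
\begin{equation}\label{YY}
\wti Y=h^{1/2}\,\cC\,Y\qquad\text{on }\bbC\setminus\cK_n.
\end{equation}

The singularities $\pm a\pm i\eta$ of $\cC$ and $\phi$ lie inside the rectangle $B_+=[-K_n,K_n]\times[\eta/2,2\eta]$ and its mirror image $B_-$. Both are disjoint from $\cR_n$. Define
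\[
Z=\begin{cases}
\cC\,e^{i\phi S_3}&\text{inside }\cR_n,\\
\big(wD\wti\Phi/\Psi_1^\sharp,\ \wti\Psi/(D\Psi_2)\big)&\text{inside }B_+,\\
\cC\,\widehat Ye^{i\phi S_3}&\text{outside }\cR_n\cup B_+\cup B_-,
\end{cases}
\]
and $Z=Z^\sharp$ inside $B_-$. Each piece is analytic, because $D$ is analytic and zero-free in $\bbC_+$. By \eqref{YY}, $Z(\infty)=I$ and $\wti L=ZS_3Z^{-1}$ outside $\cK_n$.

On $\partial B_+$, \eqref{conn} and $\Psi+\Psi^\sharp=w\Phi$ show that
\[
Z_{\rm in}=Z_{\rm out}\begin{pmatrix}1&0\\v&1\end{pmatrix},\qquad v=e^{2i\phi}\Psi_2/\Psi_1^\sharp=e^{2i\phi}\Psi_2^2\det\widehat Y/w .
\]
There $|\phi|\le Cn^{250}$, so \eqref{apri} gives $|v|\le e^{Cn^{250}}\eta^{-2}e^{-\eta x}\le N_j^{-3}$. The jump on $\partial B_-$ is symmetric.

On $\partial\cR_n$ the jump is $J=e^{-i\phi S_3}\widehat Ye^{i\phi S_3}$. For $\zeta\in\cR_n$ and $k=\Re\zeta$, \eqref{hphi} gives
\begin{equation}\label{phia}
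|\phi_a(\zeta)|\le\frac{Cn^{250}\,\Gamma}{\Gamma+\big||k|-a\big|},\qquad
\sum_a|\Im\phi_a(\zeta)|\le\sum_a\frac{Cs_nA\Gamma}{\big(\eta+\big||k|-a\big|\big)^2}\le C.
\end{equation}
Thus $J=I+O(\delta)$.

Points of $\partial\cR_{n-1}$ are at distance at least $s/2\ge2^{-j^2}$ from $\cK_n$. Lemma \ref{lemZ} with $p=j^2$ gives, for $z\in\partial\cR_{n-1}$,
\begin{equation}\label{lin}
\|\wti L(z)-S_3\|\le C\big(|\cL_+(z)|+|\cL_-(z)|\big)+Cj^4\delta^2+N_j^{-2},
\end{equation}
where
\[
\cL_\pm(z)=\int_{\partial\cR_n}\frac{e^{\pm2i\phi(\zeta)}g_\pm(\zeta)}{\zeta-z}\,d\zeta .
\]
Here $g_\pm$ are the off-diagonal entries of $\widehat Y$. They are $O(\delta)$ and do not depend on the $\xi_a$.

\smallskip
\emph{Step 2: cancellation in the linear term.}
Fix $z\in\partial\cR_{n-1}$. Note that
\[
|\zeta-z|\ge c\,(s+|k-\Re z|),\qquad\Gamma/s\le j^C2^{-2n}.
\]
The vertical sides of $\cR_n$ and the part of $\partial\cR_n$ with $|k|\le A\Gamma$ contribute at most $C\delta A\Gamma/s\le j^C2^{-n}\delta$. Let $\cL$ be the integral over the rest of the contour, for either sign.

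Let $\zeta$ lie on this remaining part. At least $A/20$ centers satisfy $2\Gamma\le|k|-a\le A\Gamma/10$, and for each of them
\[
|\phi_a(\zeta)|\ge A\Gamma\Big(\frac1{2(|k|-a)}-\frac2{|k|}\Big)\ge3 .
\]
For every $a$,
\[
\big|\bbE e^{\pm2i\xi_a\phi_a}\big|\le e^{2|\Im\phi_a|}\min\{1,1/|\phi_a|\}.
\]
By independence and \eqref{phia}, $|\bbE e^{\pm2i\phi(\zeta)}|\le C3^{-A/20}$. Therefore $|\bbE\cL|\le Cj^22^{-n}\delta$.

By \eqref{phia}, changing $\xi_a$ changes $\cL$ by at most
\[
c_a=Cn^{250}\delta\int_{-K_n}^{K_n}\frac\Gamma{\Gamma+\big||k|-a\big|}\,\frac{dk}{s+|k-\Re z|}.
\]
The first factor of the integrand has integral at most $Cj^2\Gamma$ in $k$ and sum at most $Cj^2$ in $a$. The second has squared $L^2$ norm at most $2/s$. By Schur's test,
\[
\Big(\sum_ac_a^2\Big)^{1/2}\le Cj^{252}\delta\sqrt{\Gamma/s}\le j^C2^{-n}\delta .
\]

Apply \eqref{mcd} with $t=j^2$ at each point of an $N_j^{-3}$-net of $\partial\cR_{n-1}$ having at most $CN_j^3$ points. Between net points use $|\partial_z\cL_\pm|\le C\delta N_j^2$. With probability at least $1-e^{-j^3}$ we get $|\cL_\pm|\le j^C2^{-n}\delta$ on all of $\partial\cR_{n-1}$. Now \eqref{lin} gives \eqref{rec}.
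\end{proof}

\subsection{Decay of the potential}\label{s34}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d\rho'=\min\{1,E/E_1\}\,d\rho$, where $E_1>0$ is so small that $\rho-\rho'$ has mass less than $\varepsilon_0/2$. Let $\nu_0$ be the even measure without an atom at $0$ which equals $dk$ for $k^2>E_0$, and for which $k\mapsto k^2$ pushes $\pi^{-1}k^2d\nu_0$ forward to $d\rho'$ on $[0,E_0]$. Then Hypothesis \ref{hyp3} holds with any integer $K>\sqrt{E_0}$. By (M3), we can fix $j_0$ so large that $\mu=\mu_{j_0}$ is within $\varepsilon_0/(2E_0)$ of $\nu_0$ in total variation on $[-K,K]$.

Let $q$ be the coefficient associated with $\mu$, and put $V=q^2-q'$. By \eqref{dirac}, the function $\psi=\Psi_2-\Psi_1$ is a square integrable solution of $-\psi''+V\psi=z^2\psi$, with $\psi(0)=1$ and $\psi'(0)=izF(z)-q(0)$. We show below that $V$ is bounded. Since $\mu$ is even, the Weyl function of $H_V$ is then
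\[
m(z^2)=izF(z)-q(0)=iz+\mathrm{const}+\frac1\pi\int\frac{k^2\,(d\mu(k)-dk)}{k^2-z^2}.
\]
So $\rho_V$ is the push-forward of $\pi^{-1}k^2d\mu$, and the assertions about $\rho_V$ follow from (M3). It remains to prove that \eqref{rate} holds almost surely.

Apply Propositions \ref{prop1} and \ref{prop2} at all grid points $x\in N_{j+2}^{-1}\bbZ\cap[N_{j+1},N_{j+2}]$ and for all $n$. Since $\sum_jjN_{j+2}^2e^{-j^3}<\infty$, almost surely their conclusions hold at all these points for all sufficiently large $j$. Fix such a realization, a large $j$, and a grid point $x$. Define
\[
d_{j-1}=j^{-5},\qquad d_{n-1}=\big(2j^{C_1}2^{-n}+C_1j^4d_n\big)d_n .
\]

As long as the second term in the parentheses is the larger one, the numbers $e_n=2C_1j^4d_n$ obey $e_{n-1}\le e_n^2$, and $e_{j-1}\le1/2$. Hence the first term becomes at least as large as the second at some index $n_1\ge j-C\log j$, with $d_n\le j^{-5}$ for $n\ge n_1$. By downward induction, the first term dominates for all $n\le n_1$, and
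\[
d_n\le d_{n_1}\prod_{l=n+1}^{n_1}\big(4j^{C_1}2^{-l}\big)\le d_{n_1}\big(4j^{C_1}2^{-n_1/2}\big)^{n_1-n}\le d_{n_1}.
\]
Thus $d_n\le j^{-5}$ throughout. Also $d_n\ge j^{-5}2^{-j^2/2}$, so $N_j^{-2}\le2^{-n}d_n$. Comparison with \eqref{rec} gives $\delta_n(x)\le d_n$ for all $n\ge j_0-1$. In particular,
\[
\delta_{j_0-1}(x)\le2^{-j^2/2+Cj\log j}\le x^{-1/2}\exp\big(C\sqrt{\log x}\,\log\log x\big),
\]
because $(j+1)^2\le\log_2x\le(j+2)^2$.

This bounds $\|L_{j_0}(x,z)-S_3\|$ on the circle $|z|=K+2$ at the grid points. By \eqref{lax} and Lemma \ref{lemY}(iii), on this circle $L_{j_0}$ changes by at most $CN_{j+2}^{-1/2}\le Cx^{-1/2}$ between consecutive grid points. So a bound of the same form holds for all large $x$. Cauchy's estimates transfer it to each coefficient $\Lambda_m$. Lemma \ref{lemY}(ii) transfers it to each derivative of $q$, and hence of $V$. This is \eqref{rate}.
\end{proof}

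\end{document}
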